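\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Sharp spectral convergence and infinitely many band gaps\\ for photonic crystal fibers at the light line}
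\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bloch waves of frequency $\omega$ and propagation constant $k$ in a two-phase photonic crystal fiber, on the rays $k^2=(1-\delta)\omega^2$ close to the light line of the matrix. Cooper, Kamotski and Smyshlyaev proved that the spectrum in $\lambda=\omega^2$ converges as $\delta\downarrow0$. Estimates of Cooper and Kamotski bound the error by $O(\delta\lambda^2)$ for large $\lambda$. For every Lipschitz cross-section and every contrast, and on both sides of the light line, we show that the exact order of the error is $|\delta|\lambda$. This holds for each high band as long as $\delta\lambda$ stays below the first Dirichlet eigenvalue of the matrix. It is derived from a two-sided eigenvalue count, valid at all frequencies, in which the limit spectrum is supplemented by two rescaled copies of that Dirichlet spectrum. For isolated fibers of any shape and size we also prove that the limit spectrum has measure $O(\sqrt L)$ in $[0,L]$, and hence has infinitely many gaps. For such fibers the Hausdorff distance between the spectra on a growing window $[0,L]$ tends to zero if and only if $\delta L\to0$.
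\end{abstract}

\section{Problem formulation and main results}\label{s1}

Let $F_0\subset\RR^2$ be a $\ZZ^2$-periodic open set with non-empty Lipschitz boundary $\Gamma$, so that near $\Gamma$ it is locally the subgraph of a Lipschitz function. It is the cross-section of the fibers, and $F_1=\RR^2\setminus\overline{F_0}$ is that of the matrix. Put $Q=[0,1)^2$ and $Q_j=F_j\cap Q$, and let $\chi_0$ be the characteristic function of $F_0$. We call the fibers \emph{isolated} if $\overline{Q_0}\subset(0,1)^2$. This is the geometry of \cite{CKS}, but we assume it only where stated.

The medium is non-magnetic and the fibers are its optically denser phase. After rescaling, the permeability is $1$ and the permittivity is
\[
\epsilon=1+\gamma\chi_0,\qquad\gamma>0 .
\]
A wave $e^{\ii(ky_3-\omega t)}(E,H)(y_1,y_2)$ satisfies Maxwell's equations when
\begin{equation}\label{max}
\curl_kH=-\ii\omega\epsilon E,\qquad \curl_kE=\ii\omega H .
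\end{equation}
Here $\curl_k$, and later $\dv_k$, are formed with $\nabla_k=(\partial_1,\partial_2,\ii k)$. We look for solutions in $L^2_{\rm loc}$ that are $\theta$-quasiperiodic for some $\theta\in[0,1)^2$, meaning that translation by $j\in\ZZ^2$ multiplies them by $e^{2\pi\ii\theta\cdot j}$. The pair $(\omega,k)$ lies on the ray
\begin{equation}\label{ray}
k=\kappa\omega,\qquad \kappa=\sqrt{1-\delta},
\end{equation}
where $\delta$ is small and of either sign. The ray $\delta=0$ is the light line of the matrix.

Let $\lambda_1^\delta(\theta)\le\lambda_2^\delta(\theta)\le\dots$ list the numbers $\omega^2$, $\omega>0$, for which \eqref{max}--\eqref{ray} has a non-zero $\theta$-quasiperiodic solution. Each is repeated according to the dimension of the solution space, and for $\theta=0$ we put two zeros at the head of the list. Set
\[
\sigma_\delta=\{\lambda_n^\delta(\theta):n\ge1,\ \theta\in[0,1)^2\},\qquad \lambda_n(\theta)=\lambda_n^0(\theta).
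\]
In Section \ref{s2} we check that these sequences are well defined and that
\begin{equation}\label{weyl}
c(n-2)\le\lambda_n^\delta(\theta)\le Cn .
\end{equation}
Throughout, $c$ and $C$ denote positive constants that depend only on $F_0$ and $\gamma$, and on the number $\Lambda$ where it occurs.

For $\delta=\varepsilon^2>0$ the set $\sigma_\delta$ is the spectrum of the operator $\mathcal B^\varepsilon$ of \cite{CKS}. The numbers $\lambda_n(\theta)$ are the eigenvalues of the limit operator $\cA(\theta)$ of that paper, that is, of the problem
\begin{equation}\label{lim}
\int_Q\nabla u_1\cdot\overline{\nabla\phi_1}+\gamma^{-1}\big(\dv u\,\overline{\dv\phi}+\curl u\,\overline{\curl\phi}\big)
=\lambda\int_Q\epsilon u_1\overline{\phi_1}+u_2\overline{\phi_2}\qquad\forall\phi\in V(\theta),
\end{equation}
posed in $V(\theta)=\{u\in[H^1_\theta(Q)]^2:\dv u=\curl u=0\text{ in }Q_1\}$; see Lemma \ref{ident}. Here $H^1_\theta(Q)$ is the space of $\theta$-quasiperiodic $H^1_{\rm loc}$ functions, and $\curl u=\partial_1u_2-\partial_2u_1$.

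The main theorem of Cooper, Kamotski and Smyshlyaev \cite[Theorem 1.1]{CKS} says that
\[
d_L(\delta):=\max\Big\{\sup_{\lambda\in\sigma_\delta\cap[0,L]}\dist(\lambda,\sigma_0),\ \sup_{\lambda\in\sigma_0\cap[0,L]}\dist(\lambda,\sigma_\delta)\Big\}
\]
tends to zero as $\delta\downarrow0$, for each fixed $L$. The strongest later result known to us is due to Cooper and Kamotski \cite{CK}. They prove an $O(\delta)$ norm-resolvent estimate for $\delta>0$, uniform in $\theta$, and deduce that $d_L(\delta)\le C_L\delta$. By the min-max principle their estimate gives
\begin{equation}\label{old}
|\lambda_n^\delta(\theta)-\lambda_n(\theta)|\le C\delta\,(1+\lambda_n^\delta(\theta))(1+\lambda_n(\theta)),
\end{equation}
which yields convergence on windows of length $L=o(\delta^{-1/2})$.

Our main result has no restriction on the frequency. Let $\nu_1(\theta)\le\nu_2(\theta)\le\dots$ be the $\theta$-quasiperiodic eigenvalues of the scalar Dirichlet Laplacian in $F_1$, and put $\Lambda_\rD=\nu_1(0)=\min_\theta\nu_1(\theta)>0$. Suppressing $\theta$, we write
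\[
N_\delta(\lambda)=\#\{n:\lambda_n^\delta(\theta)<\lambda\},\qquad N_\rD(\tau)=\#\{j:\nu_j(\theta)<\tau\}.
\]

\begin{thm}\label{T1}
There are $c,C>0$ such that, for all $0<\eta\le1$, $|\delta|\le c\eta$, $\theta\in[0,1)^2$ and $\lambda>0$,
\begin{align}
N_\delta(\lambda)&\ge N_0\big((1-C|\delta|/\eta)\lambda\big)+2N_\rD\big((1-\eta)\delta\lambda\big),\label{low}\\
N_\delta(\lambda)&\le N_0\big((1+C|\delta|/\eta)\lambda\big)+2N_\rD\big((1+\eta)\delta\lambda\big).\label{up}
\end{align}
\end{thm}

\begin{rem}
The Dirichlet terms vanish for $\delta<0$. For $\delta=\varepsilon^2>0$, merge the sequence $\lambda_n(\theta)$ with two copies of the sequence $\varepsilon^{-2}\nu_j(\theta)$. The choice $\eta=\varepsilon$ shows that $\lambda_n^\delta(\theta)$ equals the $n$-th term of the merged sequence up to a factor $1+O(\varepsilon)$, uniformly in $n$ and $\theta$. The additional modes are the periodic counterpart of the grazing modes of hollow dielectric waveguides, familiar in optics since \cite{MS}.
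\end{rem}

For individual bands we remove a full power of $\lambda$ from \eqref{old}, and we show that the resulting bound is attained.

\begin{thm}\label{T2}
Let $0<\Lambda<\Lambda_\rD$. There are $\delta_0,n_0,c,C>0$ such that the following hold for $0<|\delta|\le\delta_0$ and all $\theta$.
\begin{enumerate}[(i)]
\item If $\delta\lambda_n(\theta)\le\Lambda$ (in particular if $\delta<0$), or if $\lambda_n(\theta)\ge\delta^{-2}$, then
\begin{equation}\label{sharp}
|\lambda_n^\delta(\theta)-\lambda_n(\theta)|\le C|\delta|\,\lambda_n(\theta).
\end{equation}
For the remaining $n$ the left-hand side is at most $C\lambda_n(\theta)^{1/2}$. Hence it is at most $C|\delta|^{1/2}\lambda_n(\theta)$ for every $n$.
\item For every $J\ge1$,
\[
\frac1J\sum_{n\le J}|\lambda_n^\delta(\theta)-\lambda_n(\theta)|\le C|\delta|\,\lambda_J(\theta).
\]
\item For every $n\ge n_0$,
\[
\frac{\lambda_n(\theta)-\lambda_n^\delta(\theta)}{\delta}\ge c\,\lambda_n(\theta).
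\]
\end{enumerate}
\end{thm}

\begin{rem}
Proposition \ref{thr} shows that \eqref{sharp} extends past the threshold $\delta\lambda=\nu_1(\theta)$ if and only if the spacings $\lambda_{n+1}(\theta)-\lambda_n(\theta)$ are bounded. We do not decide whether they are bounded.
\end{rem}

Convergence results of this kind are used to transfer gaps from $\sigma_0$ to $\sigma_\delta$. In \cite{CKS,CK}, gaps of $\sigma_0$ are found for layered media and for sufficiently thin fibers, and \cite{CK} leaves open whether a general fiber has any. Write $\lambda_n^-=\inf_\theta\lambda_n(\theta)$ and $\lambda_n^+=\sup_\theta\lambda_n(\theta)$.

\begin{thm}\label{T3}
If the fibers are isolated, then
\[
\sum_{n\le J}(\lambda_n^+-\lambda_n^-)\le C\sqrt J\qquad\text{for all }J\ge1 .
\]
Consequently $|\sigma_0\cap[0,L]|\le C\sqrt L$ for $L\ge1$, and $\sigma_0$ has infinitely many gaps.
\end{thm}

Together, Theorems \ref{T2} and \ref{T3} give the sharp form of \cite[Theorem 1.1]{CKS}.

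\begin{cor}\label{C1}
Let $0<\Lambda<\Lambda_\rD$ and let $|\delta|$ be sufficiently small. Then
\[
d_L(\delta)\le C|\delta|L\qquad\text{whenever }\delta L\le\Lambda .
\]
If the fibers are isolated, there is also an $L_0$, independent of $\delta$, such that
\[
d_L(\delta)\ge c\min\{1,|\delta|L\}\qquad\text{whenever }L\ge L_0 .
\]
Thus, for isolated fibers, $d_L(\delta)\asymp|\delta|L$ in the range $L_0\le L\le\Lambda/|\delta|$. For any function $L=L(\delta)$ one has $d_L(\delta)\to0$ as $\delta\to0$ if and only if $\delta L\to0$.
\end{cor}

\begin{proof}
If one of $\lambda_n(\theta)$ and $\lambda_n^\delta(\theta)$ is at most $L$, then $\lambda_n(\theta)\le(1+C|\delta|^{1/2})L$ by the last assertion of Theorem \ref{T2}(i). The upper bound now follows from \eqref{sharp} with a slightly larger $\Lambda$.

For the lower bound, use \eqref{weyl} to fix an integer $K$ with $\lambda_{KJ}^--\lambda_J^-\ge J$ for all $J$. By Theorem \ref{T3},
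\[
\sum_{n=J}^{KJ-1}(\lambda_{n+1}^--\lambda_n^+)\ge J-C\sqrt{KJ}\ge J/2
\]
for large $J$. Take $J$ comparable to a small multiple of $L$. For every large $L$ we obtain a gap $(\lambda_n^+,\lambda_{n+1}^-)\subset[cL,L/2]$ of length at least $1/(2K)$, with $n\ge n_0$.

Suppose that $0<|\delta|L\le c_1$, where $c_1$ is small. If $\delta>0$, choose $\theta$ with $\lambda_{n+1}(\theta)$ sufficiently close to $\lambda_{n+1}^-$. By Theorem \ref{T2}(i) and (iii),
\[
c\delta L\le\lambda_{n+1}^--\lambda_{n+1}^\delta(\theta)\le C\delta L\le 1/(4K).
\]
So $\lambda_{n+1}^\delta(\theta)$ lies in the gap, at distance at least $c\delta L$ from $\sigma_0$. If $\delta<0$, argue in the same way at the edge $\lambda_n^+$. Finally, if $|\delta|L>c_1$, use $d_L(\delta)\ge d_{c_1/|\delta|}(\delta)$.
\end{proof}

\begin{cor}
For isolated fibers, small $|\delta|$ and $L\ge1$ one has $|\sigma_\delta\cap[0,L]|\le C(\sqrt L+|\delta|L^2)$. Hence the gaps of $\sigma_\delta$ fill a proportion $1-o(1)$ of $[0,L]$ when $L\to\infty$ and $\delta L\to0$. The number of gaps of $\sigma_\delta$ tends to infinity as $\delta\to0$.
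\end{cor}

\begin{proof}
The estimate is trivial if $|\delta|L>\Lambda_\rD/2$. Otherwise, as in the previous proof, each point of $\sigma_\delta\cap[0,L]$ is within $C|\delta|L$ of one of the first $CL$ intervals $[\lambda_n^-,\lambda_n^+]$, and Theorem \ref{T3} applies. By \eqref{sharp}, each gap of $\sigma_0$ stays open for small $|\delta|$.
\end{proof}

\section{Bloch operators for the transverse magnetic field}\label{s2}

In terms of the axial components $(E_3,H_3)$, which are used in \cite{CKS,CK}, the limit $\delta\to0$ is singular. The purpose of this section is to rewrite the problem in terms of $q=(H_1,H_2)$, for which it depends analytically on $\delta$. The starting point is the magnetic form regularised by a divergence term, as used by Bamberger and Bonnet \cite{BB} for a single fiber.

We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(Q)$, and $\norm\cdot_U$ for the norm of $L^2(U\cap Q)$. For a Hermitian form $f$ we put $f[q]=f(q,q)$, and $\ind f$ is the largest dimension of a subspace on which $f$ is negative definite. Also
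\[
\cU=[H^1_\theta(Q)]^2,\qquad \beta=\frac{\gamma}{1+\gamma},\qquad p^\perp=(-p_2,p_1),\qquad E'=(E_1,E_2).
\]
By Fourier series, for $q\in\cU$ and $H\in[H^1_\theta(Q)]^3$,
\begin{equation}\label{fourier}
\norm{\curl q}^2+\norm{\dv q}^2=\norm{\nabla q}^2,\qquad
\norm{\curl_kH}^2+\norm{\dv_kH}^2=\norm{\nabla H}^2+k^2\norm H^2 .
\end{equation}

Given a bounded real periodic function $b$ with $\sup b<1$, define
\begin{equation}\label{forms}
a(b;q)=\int_Q|\nabla q|^2-b|\curl q|^2,\qquad
m(b;q)=\max_{v\in H^1_\theta(Q)}\int_Qb|q-\nabla v|^2-|\nabla v|^2 .
\end{equation}
The last integral is strictly concave in $\nabla v$. Its maximiser $v_q$, taken with mean zero if $\theta=0$, is the solution of
\begin{equation}\label{euler}
\big(\nabla v_q+b(q-\nabla v_q),\nabla\psi\big)=0\qquad\forall\psi\in H^1_\theta(Q).
\end{equation}
Hence $m(b;\cdot)$ is the quadratic form of the Hermitian form $(b(q-\nabla v_q),\phi)$, which is bounded in $L^2$. We denote by $a_\delta$ and $m_\delta$ the forms \eqref{forms} with
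\[
b=b_\delta:=1-\kappa^2/\epsilon=\beta\chi_0+\delta/\epsilon,
\]
and we abbreviate $a=a_0$, $m=m_0$. The result we need is the following.

\begin{lem}\label{index}
For small $|\delta|$ the sequence $\lambda_n^\delta(\theta)$ is well defined and satisfies \eqref{weyl}. Moreover
\[
N_\delta(\lambda)=\ind(a_\delta-\kappa^2\lambda\,m_\delta)\quad\text{on }\cU,\qquad\lambda>0 .
\]
\end{lem}

It rests on the next two lemmas.

\begin{lem}\label{kernel}
Let $\omega>0$ and $k=\kappa\omega$. The map $(E,H)\mapsto q=(H_1,H_2)$ is a bijection from the $\theta$-quasiperiodic solutions of \eqref{max} onto the kernel of $a_\delta-k^2m_\delta$. One has $H_3=\ii kv_q$, where $v_q$ is the maximiser for $b_\delta$.
\end{lem}

\begin{proof}
On $[H^1_\theta(Q)]^3$ consider the forms
\begin{equation}\label{cform}
\mathfrak c[H]=\int_Q\epsilon^{-1}|\curl_kH|^2-\omega^2|H|^2,\qquad \mathfrak g[H]=\kappa^2\mathfrak c[H]+\norm{\dv_kH}^2 .
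\end{equation}
A solution of \eqref{max} has $\dv_kH=0$ and $\curl_kH\in L^2$. So $H$ belongs to $[H^1_\theta(Q)]^3$ and to the kernels of both forms, and $H_3$ has mean zero if $\theta=0$.

Conversely, let $H$ be in the kernel of $\mathfrak g$, with $H_3$ of mean zero if $\theta=0$. For smooth $\theta$-quasiperiodic $\varphi$,
\[
0=\mathfrak g(H,\nabla_k\varphi)=k^2(\dv_kH,\varphi)+(\dv_kH,\Delta\varphi-k^2\varphi)=(\dv_kH,\Delta\varphi).
\]
Hence $\dv_kH=0$. So $H$ is in the kernel of $\mathfrak c$, and $E=\ii(\omega\epsilon)^{-1}\curl_kH$ completes it to a solution.

Now write $H=(q,\ii kv)$. Then $|\curl_kH|^2=|\curl q|^2+k^2|q-\nabla v|^2$, and \eqref{fourier} gives
\[
\mathfrak g[H]=\int_Q|\nabla H|^2-b_\delta|\curl_kH|^2=a_\delta[q]-k^2\int_Q\big(b_\delta|q-\nabla v|^2-|\nabla v|^2\big).
\]
Stationarity in $v$ is \eqref{euler}. Given this, stationarity in $q$ says that $q$ is in the kernel of $a_\delta-k^2m_\delta$.
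\end{proof}

\begin{lem}\label{basic}
Let $v_q$ be the maximiser for $b_0$, and put $\rho[q]=\int_Q\epsilon^{-1}|q-\nabla v_q|^2$. For $q\in\cU$ and small $|\delta|$,
\begin{gather}
\norm{\nabla v_q}\le\gamma\norm q_{F_0},\qquad \beta\norm q_{F_0}^2\le m[q]\le\gamma\norm q_{F_0}^2,\label{b1}\\
|a_\delta[q]-a[q]|\le|\delta|\,a[q],\qquad \delta\rho[q]\le m_\delta[q]-m[q]\le\frac{\delta}{1-\delta}\rho[q],\label{b2}\\
a_\delta[q]\ge c\norm{\nabla q}^2,\qquad a_\delta[q]+m_\delta[q]\ge c\norm q_{H^1(Q)}^2.\label{b3}
\end{gather}
\end{lem}

\begin{proof}
Taking $\psi=v_q$ in \eqref{euler} gives $(1-\beta)\norm{\nabla v_q}\le\beta\norm q_{F_0}$. The upper bound for $m[q]=\beta(\chi_0(q-\nabla v_q),q)$ follows, and the choice $v=0$ in \eqref{forms} gives the lower bound. By \eqref{fourier},
\begin{equation}\label{adelta}
a_\delta[q]=\int_Q(1-\delta)\epsilon^{-1}|\curl q|^2+|\dv q|^2,
\end{equation}
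which proves the first inequalities in \eqref{b2} and \eqref{b3}. Substituting $v=v_q+\psi$ in \eqref{forms}, and using \eqref{euler} and $1-b_0=\epsilon^{-1}$, we find
\[
m_\delta[q]=m[q]+\max_\psi\int_Q\epsilon^{-1}\big(\delta|q-\nabla v_q-\nabla\psi|^2-|\nabla\psi|^2\big).
\]
The rest of \eqref{b2} follows from the choice $\psi=0$ and from the pointwise inequality $\delta|p-r|^2-|r|^2\le\delta(1-\delta)^{-1}|p|^2$. Finally, Poincar\'e's inequality and \eqref{b1} give the second part of \eqref{b3} for $\delta=0$, and \eqref{b2} extends it to small $|\delta|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{index}]
Equip $\cU$ with the inner product $a_\delta+m_\delta$. Then $m_\delta$ is represented by a compact self-adjoint operator that is bounded above by $1$. Write its positive eigenvalues as $(1+z_n)^{-1}$, where $0\le z_1\le z_2\le\dots$. We have
\[
a_\delta-zm_\delta=(a_\delta+m_\delta)-(1+z)m_\delta .
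\]
For $z\ge0$ this form therefore has nullity $\#\{n:z_n=z\}$ and index $\#\{n:z_n<z\}$. The kernel of $a_\delta$ consists of the constant fields if $\theta=0$, and it is trivial otherwise. By Lemma \ref{kernel}, $\lambda_n^\delta(\theta)=z_n/\kappa^2$.

Next, $a_\delta[q]-zm_\delta[q]\ge c\norm{\nabla q}^2-Cz\norm q^2$. Comparison with the Neumann Laplacian on $Q$ bounds the index by $2+Cz$, and this gives the lower bound in \eqref{weyl}. For $q$ supported in a fixed square in $Q_0$ we have $m_\delta[q]\ge\int_Qb_\delta|q|^2\ge c\norm q^2$. Comparison with the Dirichlet Laplacian on that square shows that there are infinitely many $z_n$ and gives the upper bound.
\end{proof}

It remains to match our sequences with those of \cite{CKS}. The case $\delta>0$ of the next lemma is the reduction made there, and the case $\delta=0$ is due to \cite{CK}. We include the short proof.

\begin{lem}\label{ident}
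Put $D_\kappa u=\nabla u_2+\kappa\nabla^\perp u_1$. For small $\delta>0$, the $\lambda_n^\delta(\theta)$ are the eigenvalues on $\cU$ of the form
\[
\int_Q|\nabla u_1|^2+(\epsilon-\kappa^2)^{-1}|D_\kappa u|^2
\]
relative to $\int_Q\epsilon|u_1|^2+|u_2|^2$. These are the Bloch eigenvalues of $\mathcal B^\varepsilon$, $\varepsilon^2=\delta$. For $\delta=0$ the $\lambda_n^\delta(\theta)$ are the eigenvalues of \eqref{lim}.
\end{lem}

\begin{proof}
The transverse part of the second equation in \eqref{max} reads
\begin{equation}\label{trans}
q=\kappa E'^\perp+\ii\omega^{-1}\nabla^\perp E_3 .
\end{equation}
Put $u=(E_3,H_3)$ and $p=-\ii\omega E'^\perp$, and eliminate $q$. The remaining equations become: $u\in\cU$, $D_\kappa u=(\epsilon-\kappa^2)p$, and
\[
(\nabla u_1,\nabla\phi_1)+(p,D_\kappa\phi)=\omega^2\big((\epsilon u_1,\phi_1)+(u_2,\phi_2)\big)\qquad\forall\phi\in\cU .
\]
For $\delta>0$ one eliminates $p$. For $\delta=0$ we have $D_1u=(\curl u,\dv u)$, so that $u\in V(\theta)$ and \eqref{lim} holds.

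Conversely, let $u$ solve \eqref{lim}. Then $p=\gamma^{-1}D_1u$ in $Q_0$, while $p|_{Q_1}$ is a Lagrange multiplier for the constraint defining $V(\theta)$. It exists and is unique because $\phi\mapsto D_1\phi|_{Q_1}$ maps $\cU$ onto $[L^2(Q_1)]^2$. Indeed, by Fourier series $D_1\cU$ contains every $L^2$ field of mean zero, and any field on $Q_1$ extends to such a field on $Q$. In both cases the eigenvalue zero occurs only for $\theta=0$, where it is double.
\end{proof}

\section{Stability of the limit spectrum under added mass}\label{s3}

The form $m$ sees only the fibers, whereas $m_\delta$ also carries a mass of size $\delta$ in the matrix. In this section we show that, on fields harmonic in the matrix, such a mass has no greater effect than a displacement of the interface by a distance of order $|\delta|$. Let
\[
W=\{w\in H^1_\theta(Q):w=0\text{ in }F_0\},\qquad \cH=\{h\in\cU:(\nabla h,\nabla w)=0\ \ \forall w\in W\times W\}.
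\]
We write $\ind_\cH$ for the index of the restriction of a form to $\cH$.

\begin{prop}\label{mass}
There is an $s_0>0$ such that, for $0\le s\le s_0$, $z>0$ and all $\theta$,
\begin{align*}
\ind_\cH\big(a-zm-zs\norm\cdot^2\big)&\le N_0\big((1+Cs)z\big),\\
\ind_\cH\big(a-zm+zs\norm\cdot^2\big)&\ge N_0\big((1-Cs)z\big).
\end{align*}
\end{prop}

We first introduce the displacement. In the Appendix we construct a smooth periodic vector field $X$ with flow $\Phi_t$, such that the sets $F_j^r=\Phi_r(F_j)$ satisfy
\begin{equation}\label{grow}
\{y:\dist(y,F_0^r)<c_0t\}\subset F_0^{r+t},\qquad |r|\le t_0,\quad 0<t\le t_0 .
\end{equation}
Here $c_0$ and $t_0$ are small positive constants. We may assume that all $F_0^r$ with $|r|\le2t_0$ contain a fixed disc. Denote the layer $F_0^{r+t}\setminus F_0^r$ by $S(r,t)$. The following estimate is also proved in the Appendix.

\begin{lem}\label{layer}
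Let $|r|\le t_0$ and $0<t\le t_0$. If $h\in L^2_{\rm loc}(\RR^2)$ is $\theta$-quasiperiodic and harmonic in $F_1^r$, then
\[
t\norm h_{F_1^r}^2\le C\norm h_{S(r,t)}^2 .
\]
\end{lem}

Define $a^r$, $m^r$, $W^r$ and $\cH^r$ in the same way as $a$, $m$, $W$ and $\cH$, with $F_0^r$ in place of $F_0$. The bounds \eqref{b1} and \eqref{b3} hold for $a^r$ and $m^r$, uniformly in $r$. By \eqref{forms}, $a^r$ decreases as $r$ increases, and the spaces $\cH^r$ increase with $r$.

Poincar\'e's inequality holds on $W^r$. Hence each $q\in\cU$ is uniquely $h+w$ with $h\in\cH^r$ and $w\in W^r\times W^r$, and
\begin{equation}\label{split}
a^r[h+w]=a^r[h]+\norm{\nabla w}^2,\qquad m^r[h+w]=m^r[h].
\end{equation}
So $a^r-zm^r$ has the same index on $\cU$ and on $\cH^r$. We call this index $N^r(z)$. By Lemma \ref{index}, $N^0=N_0$.

We shall use the pull-back $\Phi_t^*q=(D\Phi_t)^{T}\,q\circ\Phi_t$. It is a bijection of $\cU$, and
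\begin{equation}\label{pull}
\Phi_t^*\nabla v=\nabla(v\circ\Phi_t),\qquad \curl\Phi_t^*q=(\det D\Phi_t)\,(\curl q)\circ\Phi_t,\qquad \norm{\Phi_t-\mathrm{id}}_{C^2}\le C|t| .
\end{equation}

\begin{lem}\label{move}
For $|r|,|r'|\le t_0$ and $z\ge\frac12$ one has $N^r(z)\le N^{r'}\big((1+C|r-r'|)z\big)$.
\end{lem}

\begin{proof}
Put $t=r-r'$, so that $\Phi_t$ maps $F_0^{r'}$ onto $F_0^r$. A change of variables and \eqref{pull} give
\[
a^{r'}[\Phi_t^*q]\le a^r[q]+C|t|\,\norm q_{H^1(Q)}^2 .
\]
Let $v$ be the maximiser for $m^r[q]$, and use $v\circ\Phi_t$ as a competitor for $m^{r'}[\Phi_t^*q]$. With \eqref{b1} this gives
\[
m^{r'}[\Phi_t^*q]\ge(1-C|t|)\beta\norm{q-\nabla v}_{F_0^r}^2-(1+C|t|)\norm{\nabla v}^2\ge(1-C|t|)\,m^r[q].
\]
Suppose that $a^r[q]<zm^r[q]$. Then $\norm q_{H^1(Q)}^2\le Czm^r[q]$, by \eqref{b3} and $z\ge\frac12$. As $t_0$ is small, it follows that $a^{r'}[\Phi_t^*q]<(1+C|t|)z\,m^{r'}[\Phi_t^*q]$. Thus $\Phi_t^*$ maps negative subspaces to negative subspaces of the same dimension.
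\end{proof}

\begin{lem}\label{gain}
There is a $c_*>0$ such that, for $|r|\le t_0$, $0<t\le t_0$ and $h\in\cH^r$,
\[
m^{r+t}[h]\ge(1-Ct)\,m^r[h]+c_*t\norm h^2 .
\]
\end{lem}

\begin{proof}
Let $v$ be the maximiser for $m^r[h]$. By \eqref{euler} it is harmonic in $F_1^r$, and therefore so is $h-\nabla v$. Using $v$ as a competitor for $m^{r+t}[h]$ and applying Lemma \ref{layer}, we get
\[
m^{r+t}[h]\ge m^r[h]+\beta\norm{h-\nabla v}_{S(r,t)}^2\ge m^r[h]+ct\norm{h-\nabla v}_{F_1^r}^2 .
\]
It remains to note that, by \eqref{b1},
\[
\norm h^2\le2\norm{h-\nabla v}_{F_1^r}^2+2\norm{\nabla v}^2+\norm h_{F_0^r}^2\le2\norm{h-\nabla v}_{F_1^r}^2+Cm^r[h].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
We may assume $s>0$. If $z\le1$, then $zs\norm h^2\le Cs(a[h]+zm[h])$ by \eqref{b3}, and both inequalities follow at once.

Let $z>1$ and put $t=s/c_*$. Lemma \ref{gain} with $r=0$, together with $a\ge a^t$, gives
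\[
a[h]-zm[h]-zs\norm h^2\ge a^t[h]-(1+Ct)z\,m^t[h],\qquad h\in\cH .
\]
So the first index is at most $N^t((1+Ct)z)$. Lemma \ref{gain} with $r=-t$, together with $a\le a^{-t}$, gives
\[
a[h]-zm[h]+zs\norm h^2\le a^{-t}[h]-(1-Ct)z\,m^{-t}[h],\qquad h\in\cH^{-t}\subset\cH .
\]
So the second index is at least $N^{-t}((1-Ct)z)$. In both cases Lemma \ref{move} completes the proof.
\end{proof}

\section{Convergence of the spectrum at all frequencies}\label{s4}

We now separate the harmonic part of a field from its Dirichlet part. This yields Theorem \ref{T1}, and from it the upper bounds in Theorem \ref{T2}.

\subsection{Counting functions}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $q=h+w$ with $h\in\cH$ and $w\in W\times W$. In the notation of Lemma \ref{basic} we have $v_q=v_h$ and $\norm{h-\nabla v_h}\le C\norm h$. Since $\epsilon=1$ wherever $w\ne0$,
\[
\big|\rho[q]-\norm w^2\big|\le C\norm h\norm w+C\norm h^2\le\frac\eta4\norm w^2+\frac C\eta\norm h^2 .
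\]
By \eqref{b2}, $|m_\delta[q]-m[h]-\delta\rho[q]|\le2\delta^2\rho[q]$. For $|\delta|\le c\eta$ we therefore have
\[
\big|m_\delta[q]-m[h]-\delta\norm w^2\big|\le\tfrac12\eta|\delta|\,\norm w^2+s\norm h^2,\qquad s=C|\delta|/\eta\le s_0 .
\]
Put $z_\pm=\kappa^2\lambda/(1\mp|\delta|)$ and
\[
f_\pm[h+w]=\Big(a[h]-z_\pm m[h]\mp z_\pm s\norm h^2\Big)+\Big(\norm{\nabla w}^2-z_\pm\big(\delta\pm\tfrac12\eta|\delta|\big)\norm w^2\Big).
\]
The last estimate, \eqref{split} and the first part of \eqref{b2} give
\[
(1-|\delta|)f_+\le a_\delta-\kappa^2\lambda\,m_\delta\le(1+|\delta|)f_- .
\]
By Lemma \ref{index}, $\ind f_-\le N_\delta(\lambda)\le\ind f_+$.

The index of a direct sum of forms is the sum of their indices. Proposition \ref{mass} bounds the index of the first bracket in $f_\pm$. The index of the second bracket is $2N_\rD\big(z_\pm(\delta\pm\frac12\eta|\delta|)\big)$, which is zero if $\delta\le0$. Since $z_\pm=(1+O(|\delta|))\lambda$ and $|\delta|\le c\eta$, we obtain \eqref{low} and \eqref{up}.
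\end{proof}

\subsection{Individual bands}

Above the threshold the Dirichlet term in \eqref{up} has to be absorbed. For this we need a lower bound on the local density of the limit eigenvalues.

\begin{lem}\label{dens}
There are $c,C>0$ such that $N_0(\lambda+R)-N_0(\lambda)\ge cR$ whenever $0<C\sqrt\lambda\le R\le\lambda$.
\end{lem}

\begin{proof}
Fix a closed square of side $\ell$ in the interior of $Q_0$. Let $\zeta$ be a smooth function that equals $1$ on this square and has compact support in the interior of $Q_0$. Put $\lambda'=\lambda+R/2$ and consider
\[
\varphi=\zeta\sum_{\xi\in\Xi}\alpha_\xi e^{\ii\xi\cdot y},\qquad
\Xi=\big\{\xi\in(2\pi/\ell)\ZZ^2:\ \big|\gamma^{-1}|\xi|^2-\lambda'\big|\le c_2R\big\}.
\]
By \eqref{lim} and \eqref{fourier}, $\cA(\theta)(0,\varphi)=(0,-\gamma^{-1}\Delta\varphi)$. The exponentials are orthogonal on every square of side $\ell$. Hence $\norm\varphi^2\asymp\sum|\alpha_\xi|^2$ and
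\[
\norm{(-\gamma^{-1}\Delta-\lambda')\varphi}\le C(c_2R+\sqrt\lambda)\norm\varphi\le\tfrac14R\norm\varphi,
\]
provided that $c_2$ is small and $R/\sqrt\lambda$ is large. By the spectral theorem, $\cA(\theta)$ has at least $\#\Xi$ eigenvalues within $R/4$ of $\lambda'$. The annulus defining $\Xi$ has area $2\pi\gamma c_2R$, and its width is large when $R/\sqrt\lambda$ is large. So $\#\Xi\ge cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
We drop $\theta$ from the notation and fix $\eta\in(0,1]$ with $(1+\eta)\Lambda<\Lambda_\rD$. By \eqref{low}, $\lambda_n^\delta\le(1+C|\delta|)\lambda_n$ for all $n$. So only the indices with $\lambda_n^\delta<\lambda_n$ need attention. For such $n$ and any $\lambda\in(\lambda_n^\delta,\lambda_n)$, \eqref{up} gives
\begin{equation}\label{count}
n\le N_0(\lambda')+2N_\rD\big((1+\eta)\delta\lambda\big),\qquad\lambda'=(1+C|\delta|)\lambda .
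\end{equation}

If $\delta\lambda_n\le\Lambda$, the last term vanishes, so $\lambda_n<\lambda'$. Letting $\lambda\downarrow\lambda_n^\delta$ gives \eqref{sharp}.

If $\delta\lambda_n>\Lambda$, then $\delta>0$, $\lambda_n$ is large, and $\lambda\asymp\lambda_n$ by \eqref{weyl}. We have $N_\rD(\tau)\le C\tau$ for $\tau>0$, by comparison with the Neumann Laplacian on $Q$ and because $\nu_1\ge\Lambda_\rD$. Apply Lemma \ref{dens} at $\lambda'$, with $R$ a large constant multiple of $\delta\lambda+\sqrt\lambda$. This is permitted if $\delta_0$ is small. Then \eqref{count} gives $n\le N_0(\lambda'+R)$, and so
\[
\lambda_n-\lambda_n^\delta\le C\big(\delta\lambda_n+\sqrt{\lambda_n}\big).
\]
The first term dominates exactly when $\lambda_n\ge\delta^{-2}$, and the second is at most $(\delta/\Lambda)^{1/2}\lambda_n$. This proves (i).

For (ii), put $l=2N_\rD(2\delta\lambda_J)\le C|\delta|J$, and set $\lambda_j=0$ for $j\le0$. If $n\le J$ and $\lambda_n^\delta<\lambda_n$, then \eqref{count} gives $\lambda_{n-l}\le(1+C|\delta|)\lambda_n^\delta$. Hence, for all $n\le J$,
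\[
|\lambda_n^\delta-\lambda_n|\le(\lambda_n-\lambda_{n-l})+C|\delta|\lambda_J .
\]
The terms in parentheses telescope, and their sum is at most $l\lambda_J$.
\end{proof}

\begin{prop}\label{thr}
Fix $\theta$, and allow constants to depend on it. The following are equivalent.
\begin{enumerate}[(a)]
\item The spacings $\lambda_{n+1}(\theta)-\lambda_n(\theta)$ are bounded.
\item The estimate \eqref{sharp} holds for all small $\delta>0$ and all $n$.
\item For some $\Lambda>\nu_1(\theta)$, the estimate \eqref{sharp} holds for all small $\delta>0$ and all $n$ with $\delta\lambda_n(\theta)\le\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Under (a), the conclusion of Lemma \ref{dens} holds for all $R\ge C$. In the second case of the preceding proof $\delta\lambda\ge c$, so we may then take $R=C\delta\lambda$. This gives (b). Clearly (b) implies (c).

Assume (c), and fix $\eta\in(0,1)$ with $(1-\eta)\Lambda>\nu_1(\theta)$. For large $n$ put $\delta=\Lambda/\lambda_{n+1}$ and $\lambda=\lambda_{n+1}^\delta$. By (c), $\lambda\ge(1-C\delta)\lambda_{n+1}$, so $(1-\eta)\delta\lambda>\nu_1(\theta)$. Then \eqref{low} gives
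\[
n\ge N_\delta(\lambda)\ge N_0\big((1-C\delta)\lambda\big)+2 .
\]
Therefore $\lambda_{n-1}\ge(1-C\delta)\lambda\ge\lambda_{n+1}-C\Lambda$, which implies (a).
\end{proof}

\section{Sharpness of the convergence rate}\label{s5}

Here we prove Theorem \ref{T2}(iii) by differentiating $\lambda_n^\delta(\theta)$ in $\delta$. The sign of the derivative is governed by the share of the energy that lies in the axial components. This is a form of the relation between phase and group velocity given in \cite{Loh}. We need to show that at high frequency this share stays below one half by a fixed margin.

\begin{lem}\label{forward}
Let $|\delta|$ be small, and let $(E,H)$ be a $\theta$-quasiperiodic solution of \eqref{max}--\eqref{ray} with $\omega>0$ and $\norm H=1$. Put $U=\int_Q\epsilon|E_3|^2+|H_3|^2$. Then
\[
\big|1-U-\kappa^2\norm E^2\big|\le C/\omega .
\]
\end{lem}

The proof uses a bound on the electric field at the interface that does not deteriorate with the frequency. Note that $\mathfrak c[H]=0$, with $\mathfrak c$ as in \eqref{cform}, and so
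\begin{equation}\label{equi}
\int_Q\epsilon|E|^2=\omega^{-2}\int_Q\epsilon^{-1}|\curl_kH|^2=1 .
\end{equation}

\begin{lem}\label{rell}
Under the same assumptions, $\limsup_{t\downarrow0}t^{-1}\norm E_{S(0,t)}^2\le C$.
\end{lem}

\begin{proof}
Put $H^t=(\Phi_t^*q,H_3\circ\Phi_t)$, where $q=(H_1,H_2)$. Since $H$ is in the kernel of $\mathfrak c$,
\[
\mathfrak c[H^t]=\mathfrak c[H^t-H]\ge-\omega^2\norm{H^t-H}^2\ge-C\omega^2t^2\norm H_{H^1(Q)}^2 .
\]
On the other hand, $|\curl_kH|^2=|\curl q|^2+|\nabla H_3-\ii kq|^2$, so \eqref{pull} gives $|\curl_kH^t|\le(1+Ct)|\curl_kH|\circ\Phi_t$. The function $\epsilon^{-1}\circ\Phi_{-t}$ equals $\epsilon^{-1}-\beta$ on $S(0,t)$ and $\epsilon^{-1}$ elsewhere. On $S(0,t)$ we have $|\curl_kH|=\omega|E|$. Changing variables and using \eqref{equi}, we obtain
\[
\mathfrak c[H^t]\le(1+Ct)\,\omega^2\big(1-\beta\norm E_{S(0,t)}^2\big)-(1-Ct)\,\omega^2 .
\]
The two bounds give $\beta\norm E_{S(0,t)}^2\le Ct+Ct^2\norm H_{H^1(Q)}^2$.
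\end{proof}

\begin{proof}[Proof of Lemma \ref{forward}]
By \eqref{trans}, $E_3\in H^1_\theta(Q)$. Since $\curl q=-\ii\omega\epsilon E_3$, integration by parts gives $(q,\ii\omega^{-1}\nabla^\perp E_3)=\int_Q\epsilon|E_3|^2$. Using \eqref{trans} twice, we get
\[
1-U=\norm q^2-\int_Q\epsilon|E_3|^2=\kappa(q,E'^\perp)=\kappa^2\norm{E'}^2+\frac{\ii\kappa}\omega(\nabla E_3,E')
=\kappa^2\norm E^2+\frac{\ii\kappa}\omega\int_Qf,
\]
where $f=\nabla E_3\cdot\overline{E'}+\ii k|E_3|^2\in L^1(Q)$.

The equation $\dv_k(\epsilon E)=0$ shows that $\epsilon f$ is the divergence of the periodic field $\epsilon E_3\overline{E'}$. Hence $\int_Q\epsilon f=0$, and so $\int_Qf=\beta\int_{Q_1}f$. Let $\zeta_t$ be the cut-off function \eqref{cut} with $r=0$. Then, by Lemma \ref{rell},
\[
\Big|\int_{Q_1}f\Big|=\lim_{t\downarrow0}\Big|\int_Q\zeta_t\,\epsilon f\Big|=\lim_{t\downarrow0}\Big|\int_QE_3\overline{E'}\cdot\nabla\zeta_t\Big|
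\le C\limsup_{t\downarrow0}t^{-1}\norm E_{S(0,t)}^2\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
By \eqref{euler}, the forms $a_\delta+m_\delta$ and $m_\delta$ are analytic in $\delta$. Represent them by operators $B_\delta$ and $T_\delta$ on $\cU$. The numbers $(1+\kappa^2\lambda_n^\delta)^{-1}$ are the positive eigenvalues of $B_\delta^{-1/2}T_\delta B_\delta^{-1/2}$. By Rellich's theorem \cite[Chapter VII]{Kato}, the non-zero eigenvalues of an analytic family of compact self-adjoint operators form, locally, analytic branches with analytic eigenvectors. So $\lambda=\lambda_n^\delta(\theta)$ is continuous and piecewise analytic in $\delta$.

Let $n\ge3$ and $z=\kappa^2\lambda=k^2$, and let a dot denote $d/d\delta$. Let $q$ be the eigenvector of the branch at hand, and let $(E,H)$ be the corresponding solution, normalised by $\norm H=1$. Differentiating the eigenvalue equation and using \eqref{equi} gives
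\[
\dot z\,m_\delta[q]=\dot a_\delta[q]-z\dot m_\delta[q]=-\int_Q\epsilon^{-1}\big(|\curl q|^2+k^2|q-\nabla v_q|^2\big)=-\lambda ,
\]
where $v_q$ is the maximiser for $b_\delta$. Since $\curl q=-\ii\omega\epsilon E_3$ and $\dv q=-\ii kH_3$, formula \eqref{adelta} gives $a_\delta[q]=zU$. Hence $m_\delta[q]=U$, which is positive by \eqref{b3}. As $\dot z=\kappa^2\dot\lambda-\lambda$, we arrive at
\[
\frac{\dot\lambda}\lambda=-\frac{1-U}{\kappa^2U}.
\]

By \eqref{equi}, $\norm E^2\ge(1+\gamma)^{-1}$. By \eqref{weyl}, $\omega$ is large for $n\ge n_0$, uniformly in $\delta$ and $\theta$. Lemma \ref{forward} then gives $1-U\ge\kappa^2/(2+2\gamma)$. In particular $U<1$, and
\[
\frac d{d\delta}\log\lambda_n^\delta(\theta)\le-\frac1{2+2\gamma}.
\]
Integration between $0$ and $\delta$ proves the claim for both signs of $\delta$.
\end{proof}

\section{Gaps in the limit spectrum $\sigma_0$ for fibers of arbitrary shape}\label{s6}

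Throughout this section $\overline{Q_0}\subset(0,1)^2$, and our aim is Theorem \ref{T3}. We enclose each band between a Neumann and a Dirichlet eigenvalue, and then estimate the sum of the lengths of the enclosures. For circular rods in the scalar approximation, such boundary conditions were used in \cite{BPB} to compute band edges approximately.

We use Ky Fan's principle: the sum of the first $J$ eigenvalues of a closed semibounded form with discrete spectrum is at most the sum of its values on any $J$ orthonormal vectors.

\subsection{Enclosing the bands}

Put $Y_\rN=H^1(Q)$, $Y_\theta=H^1_\theta(Q)$ and $Y_\rD=H^1_0(Q)$. For $*\in\{\rN,\theta,\rD\}$ and $q\in[H^1(Q_0)]^2$, let
\begin{align*}
\sa_*[q]&=\min\big\{\norm{\nabla g}^2:g\in Y_*\times Y_*,\ g=q\text{ in }Q_0\big\}-\beta\norm{\curl q}_{Q_0}^2,\\
\sm_*[q]&=\max_{v\in Y_*}\big(\beta\norm{q-\nabla v}_{Q_0}^2-\norm{\nabla v}^2\big).
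\end{align*}
As in \eqref{b1}, $\beta\norm q_{Q_0}^2\le\sm_*[q]\le\gamma\norm q_{Q_0}^2$. The forms $\sa_*$ are bounded on $[H^1(Q_0)]^2$ by the extension theorem. By \eqref{fourier}, $\sa_\theta\ge0$ and $\sa_\rD[q]\ge c\norm q_{H^1(Q_0)}^2$.

Write $\mu_n(\sa,\sm)$ for the min-max values of the quotient $\sa/\sm$. By \eqref{split} and Lemma \ref{index}, $\lambda_n(\theta)=\mu_n(\sa_\theta,\sm_\theta)$. The inclusions $Y_\rD\subset Y_\theta\subset Y_\rN$ give
\[
\frac{\sa_\rN}{\sm_\rN}\le\frac{\sa_\theta}{\sm_\rN}\le\frac{\sa_\theta}{\sm_\theta}\le\frac{\sa_\rD}{\sm_\rD},
\]
and therefore
\begin{equation}\label{encl}
\mu_n(\sa_\rN,\sm_\rN)\le\lambda_n^-\le\lambda_n^+\le\mu_n(\sa_\rD,\sm_\rD).
\end{equation}
We change the two forms one at a time.

\begin{prop}\label{P1}
For all $J\ge1$, \ $\sum_{n\le J}\big(\mu_n(\sa_\rD,\sm_\rN)-\mu_n(\sa_\rN,\sm_\rN)\big)\le C\sqrt J$.
\end{prop}

\begin{prop}\label{P2}
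For all $J\ge1$, \ $\sum_{n\le J}\big(\mu_n(\sa_\rD,\sm_\rD)-\mu_n(\sa_\rD,\sm_\rN)\big)\le C$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion follows from \eqref{encl} and the two propositions. By \eqref{weyl}, only the first $CL$ bands can meet $[0,L]$, which gives the bound on the measure. Thus $\sigma_0$ is unbounded and contains no half-line. Each band is a closed interval, because $\lambda_n(\theta)$ is continuous in $\theta$ \cite{CKS,CK}. So there are infinitely many gaps.
\end{proof}

\subsection{The two trace estimates}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $g=\cE q$ be the minimiser in the definition of $\sa_\rN[q]$. It depends linearly on $q$, and $(\nabla g,\nabla\phi)=0$ for all $\phi\in[H^1(Q)]^2$ that vanish in $Q_0$. Fix a smooth real function $\xi$ that equals $0$ near $\overline{Q_0}$ and $1$ near $\partial Q$. Taking $\phi=\xi g$ and $\phi=\xi^2g$, we find
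\[
\norm{\nabla((1-\xi)g)}^2=\norm{\nabla g}^2+\norm{\nabla(\xi g)}^2=\norm{\nabla g}^2+\int_Q|\nabla\xi|^2|g|^2 .
\]
Since $(1-\xi)g$ is admissible for $\sa_\rD[q]$,
\begin{equation}\label{diff}
0\le\sa_\rD[q]-\sa_\rN[q]\le\int_Q|\nabla\xi|^2|\cE q|^2 .
\end{equation}

Even reflection in the sides of $Q$ makes $g$ a $2\ZZ^2$-periodic function that is harmonic outside the reflected copies of $\overline{Q_0}$. Apply Lemma \ref{layer} to this configuration, rescaled to period one. The layer $S(0,t)$ lies within distance $Ct$ of the interface, so
\[
\norm g_{S(0,t)}^2\le Ct\norm q_{L^2(\partial Q_0)}^2+Ct^2\norm{\nabla g}^2 .
\]
Letting $t\downarrow0$ gives $\norm g_{Q_1}\le C\norm q_{L^2(\partial Q_0)}$. We combine this with the mean value property and with the trace inequality $\norm q_{L^2(\partial Q_0)}^2\le C\norm q_{Q_0}\norm q_{H^1(Q_0)}$ for Lipschitz domains \cite[Theorem 1.5.1.10]{Gr}. The result is
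\begin{equation}\label{point}
|\cE q(y)|^2\le C\norm q_{Q_0}\norm q_{H^1(Q_0)},\qquad y\in\operatorname{supp}\nabla\xi .
\end{equation}
By \eqref{diff} and \eqref{point},
\begin{equation}\label{gard}
\sa_\rN[q]\ge c\norm q_{H^1(Q_0)}^2-C\norm q_{Q_0}^2 .
\end{equation}
In particular $\sa_\rN$ is closed and semibounded, with discrete spectrum.

Let $q_1,\dots,q_J$ be the first $J$ eigenvectors of the pair $(\sa_\rN,\sm_\rN)$, orthonormal for $\sm_\rN$. Their eigenvalues are at most $CJ$, by \eqref{encl} and \eqref{weyl}. If $q=\sum\alpha_nq_n$ with $\sum|\alpha_n|^2=1$, then $\norm q_{Q_0}\le C$, and $\norm q_{H^1(Q_0)}\le C\sqrt J$ by \eqref{gard}. So \eqref{point} gives $|\sum\alpha_n\cE q_n(y)|^2\le C\sqrt J$. Maximising over $\alpha$, for each of the two components in turn, we obtain
\[
\sum_{n\le J}|\cE q_n(y)|^2\le C\sqrt J,\qquad y\in\operatorname{supp}\nabla\xi .
\]
Ky Fan's principle and \eqref{diff} now yield
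\[
\sum_{n\le J}\mu_n(\sa_\rD,\sm_\rN)\le\sum_{n\le J}\sa_\rD[q_n]\le\sum_{n\le J}\mu_n(\sa_\rN,\sm_\rN)+C\sqrt J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $M_*$ be the bounded, positive definite operator of the form $\sm_*$ in $[L^2(Q_0)]^2$. Let $P_*$ be the orthogonal projection of $[L^2(Q)]^2$ onto $\nabla Y_*$. If $v$ is the maximiser for $\sm_*[q]$, then $g=M_*q$ equals $\beta\chi_0(q-\nabla v)$, and the Euler equation says that $\nabla v=-P_*g$. Hence
\[
M_*^{-1}=\beta^{-1}-\chi_0P_*\chi_0,\qquad M_\rD^{-1}-M_\rN^{-1}=\chi_0(P_\rN-P_\rD)\chi_0 .
\]
The operator $P_\rN-P_\rD$ is the projection onto $\nabla Y_\rN\ominus\nabla Y_\rD$, a space of fields that are harmonic in the interior of $Q$. Let $(\phi_j)$ be an orthonormal basis of this space. The values of a field and of its first derivatives at points of $\overline{Q_0}$ are uniformly bounded functionals on it. So $\sum_j(|\phi_j|^2+|\nabla\phi_j|^2)\le C$ on $\overline{Q_0}$, and therefore
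\begin{equation}\label{berg}
\sum_j\sa_\rD[\phi_j]\le C\sum_j\norm{\phi_j}_{H^1(Q_0)}^2\le C .
\end{equation}

Let $A$ be the positive definite operator of the form $\sa_\rD$ in $[L^2(Q_0)]^2$. The numbers $1/\mu_n(\sa_\rD,\sm_*)$ are the eigenvalues of $A^{-1/2}M_*A^{-1/2}$. Hence the $\mu_n(\sa_\rD,\sm_*)$ are the eigenvalues in $[L^2(Q_0)]^2$ of the closed form
\[
\mathsf t_*[x]=(M_*^{-1}A^{1/2}x,A^{1/2}x)_{L^2(Q_0)},\qquad x\in[H^1(Q_0)]^2 .
\]
Moreover $\mathsf t_\rD[x]-\mathsf t_\rN[x]=\sum_j|(x,A^{1/2}\phi_j)_{L^2(Q_0)}|^2$. Apply Ky Fan's principle to $\mathsf t_\rD$, using the first $J$ orthonormal eigenvectors of $\mathsf t_\rN$. By Bessel's inequality the sum in the proposition is at most $\sum_j\norm{A^{1/2}\phi_j}_{Q_0}^2$, which is bounded by \eqref{berg}.
\end{proof}

\section{Appendix}\label{app}

Two points from Section \ref{s3} remain: the construction of the flow, and Lemma \ref{layer}. The proof of the lemma uses one-sided difference quotients, in the manner of Savar\'e \cite{Sav}.

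Modulo periods, cover $\Gamma$ by finitely many rectangles in each of which $F_0$ is a Lipschitz subgraph $\{x_2<g(x_1)\}$ in rotated coordinates. Glue the corresponding $x_2$-directions by a partition of unity. This gives a smooth periodic field $X$ with $X\cdot\mathbf n\ge c$ almost everywhere on $\Gamma$, where $\mathbf n$ is the outer normal to $F_0$.

In each rectangle put $G=x_2-g(x_1)$. Since $\nabla G$ depends only on $x_1$ and $X$ is uniformly continuous, $X\cdot\nabla G\ge c/2$ almost everywhere near $\Gamma$. So $G$ increases along the flow at a rate of at least $c/2$ there. A point near $\Gamma$ with $\dist(y,F_0)<c_0t$ has $G(y)<Cc_0t$. Hence $G(\Phi_{-t}y)<0$ if $c_0$ is small, which is \eqref{grow} for $r=0$. The general case follows after decreasing $c_0$, because the maps $\Phi_r$ are uniformly bi-Lipschitz.

By \eqref{grow} and mollification, there is a smooth periodic function $\zeta_t$ with values in $[0,1]$ such that
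\begin{equation}\label{cut}
\zeta_t=0\text{ near }\overline{F_0^r},\qquad\zeta_t=1\text{ outside }F_0^{r+t},\qquad|\nabla\zeta_t|\le Ct^{-1},\qquad|\Delta\zeta_t|\le Ct^{-2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{layer}]
We may set $h=0$ in $F_0^r$. Write $S=S(r,t)$. Let $\psi$ minimise $I(\psi)=\norm{\nabla\psi}^2-2\operatorname{Re}(h,\psi)$ on $W^r$. Then $-\Delta\psi=h$ in $F_1^r$, and $\norm{\nabla\psi}\le C\norm h$ by Poincar\'e's inequality.

The function $\psi_t=\psi\circ\Phi_{-t}$ belongs to $W^{r+t}\subset W^r$, and so it vanishes on $S$. It satisfies
\[
\norm{\nabla\psi_t}^2\le(1+Ct)\norm{\nabla\psi}^2,\qquad\norm{\psi_t-\psi}\le Ct\norm{\nabla\psi}.
\]
Consequently
\[
\norm{\nabla\psi}_S^2\le\norm{\nabla(\psi_t-\psi)}^2=I(\psi_t)-I(\psi)\le Ct\norm h^2 .
\]
For almost every $y\in S$ we have $\psi(y)=\int_0^t(X\cdot\nabla\psi)(\Phi_{-s}y)\,ds$. The points $\Phi_{-s}y$ lie in $F_0^{r+t}$, where $\nabla\psi$ vanishes outside $S$. Hence $\norm\psi_S\le Ct\norm{\nabla\psi}_S$.

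The function $\zeta_t\psi$ is smooth and $\theta$-quasiperiodic, and it is supported inside $F_1^r$, where $h$ is harmonic. So $(h,\Delta(\zeta_t\psi))=0$. With \eqref{cut} and the last two bounds, this gives
\[
\int_Q\zeta_t|h|^2=\big(h,\,2\nabla\zeta_t\cdot\nabla\psi+\psi\Delta\zeta_t\big)\le Ct^{-1}\norm h_S\norm{\nabla\psi}_S\le Ct^{-1/2}\norm h_S\norm h .
\]
Also $\int_Q(1-\zeta_t)|h|^2\le\norm h_S^2\le\norm h_S\norm h$. Adding the two estimates gives $\norm h\le Ct^{-1/2}\norm h_S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB}
A. Bamberger and A.-S. Bonnet, \emph{Mathematical analysis of the guided modes of an optical fiber}, SIAM J. Math. Anal. 21 (1990), pp. 1487--1510.

\bibitem{BPB}
T. A. Birks, G. J. Pearce and D. M. Bird, \emph{Approximate band structure calculation for photonic bandgap fibres}, Opt. Express 14 (2006), pp. 9483--9490.

\bibitem{CK}
S. Cooper and I. Kamotski, \emph{On photonic band gaps in two-dimensional photonic crystal fibres. Analysis in the vicinity of the low-dielectric light line}, arXiv:2501.10536.

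\bibitem{CKS}
S. Cooper, I. Kamotski and V. Smyshlyaev, \emph{On band gaps in photonic crystal fibers}, arXiv:1411.0238.

\bibitem{Gr}
P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{Kato}
T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Loh}
P.-R. Loh, A. Oskooi, M. Ibanescu, M. Skorobogatiy and S. G. Johnson, \emph{Fundamental relation between phase and group velocity, and application to the failure of perfectly matched layers in backward-wave structures}, Phys. Rev. E 79 (2009), 065601.

\bibitem{MS}
E. A. J. Marcatili and R. A. Schmeltzer, \emph{Hollow metallic and dielectric waveguides for long distance optical transmission and lasers}, Bell System Tech. J. 43 (1964), pp. 1783--1809.

\bibitem{Sav}
G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), pp. 176--201.

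\end{thebibliography}
\end{document}
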